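# The pebbling threshold spectrum for prescribed degrees, and the threshold of the hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moews determined, up to constant factors, which functions are pebbling thresholds of connected graphs. We determine this spectrum for every prescribed range of degrees, including regular graphs of every degree at least 3. For unrestricted degrees we replace Moews's constant factor by $1+o(1)$. We also show that the $d$-cube has a sharp pebbling threshold at $(\sqrt2-1)2^d/d$.

## 1. Introduction

A pebbling move removes two pebbles from a vertex and puts one on a neighbour. A vertex is *reachable* if some sequence of moves leaves a pebble on it. A configuration is *solvable* if every vertex is reachable. Graphs are finite and simple, and $\lg=\log_2$.

The random configuration of *density* $\lambda$ has independent pebble counts $Z_x$ with $\mathbb P(Z_x\ge k)=q^k$, where $q=\lambda/(1+\lambda)$ is its *ratio*. Thus $\mathbb EZ_x=\lambda$. For a graph $G$ on $n$ vertices, let $\lambda_c(G)$ be the density at which the probability of solvability is $1/2$, and put
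$$T(G)=n\lambda_c(G).$$
Moews [10, §3] showed that this is well defined. He also showed that $T(G)$ is asymptotic to the least $t$ for which a uniformly random configuration of $t$ unlabelled pebbles is solvable with probability at least $1/2$. So $T$ is a pebbling threshold in the usual sense [1].

### Previous results

Put $\psi(n)=\frac e2\,2^{\sqrt{2\lg n}}/\sqrt{\lg n}$. The best results I know of are these.

* Moews [10, §9] proved that every large connected graph satisfies
$$\sqrt{n\ln2}\le T(G)\le(1+o(1))\,n\psi(n),\tag{1}$$
and that every value in this range is attained up to a constant factor. He also found the threshold of paths. Bushaw and Kettle [4] treated paths independently, and grids of fixed dimension.
* Czygrinow and Hurlbert [6] proved $T(G)=O(n^{3/2}/\delta)$ for connected graphs of minimum degree $\delta\gg\sqrt n$.
* For the cube $Q_d$, with $n=2^d$, the threshold is $\Omega(n^{1-\varepsilon})$ and $O(n/(\lg\lg n)^{1-\varepsilon})$ for every $\varepsilon>0$. This is due to Czygrinow and Wagner and to Alon; see [3, §3.2].

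### New results

Given $n$ and $\delta$, put
$$D=\max(\delta,2)+1,\qquad L=\lg(4n/D),\qquad a=\tfrac12\lg(LD),$$
$$\Lambda=\begin{cases}2^{\sqrt{a^2+6L/D}\,-\,a}&\text{if }D\le L/\lg L\quad\text{(the sparse case)},\\[3pt] \sqrt{L/(D\lg L)}&\text{otherwise}\quad\text{(the dense case)}.\end{cases}$$

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $1\le\delta\le\Delta<n$ and $\Delta\ge3$. Let $\mathcal G$ be the class of connected $n$-vertex graphs with all degrees in $[\delta,\Delta]$, and put*
$$t_-=\max(\sqrt n,\ n/\Delta),\qquad t_+=n\Lambda .$$

*(a) Every $G\in\mathcal G$ satisfies $t_-/C\le T(G)\le Ct_+$.*

*(b) If $n\Delta$ is even, then for every $t\in[t_-,t_+]$ some $G\in\mathcal G$ satisfies $t/C\le T(G)\le Ct$.*

Moews's spectrum theorem is the case $\delta=1$, $\Delta=n-1$. Other cases give the following.

* For fixed $\delta\ge2$, the largest threshold has order $n2^{\sqrt{6\lg n/(\delta+1)}}/\sqrt{\lg n}$.
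* Minimum degree $\delta$ forces $T=O(n)$ if and only if $\delta=\Omega(\log n/\log\log n)$.
* In the range of [6], the sharp upper bound is $n\sqrt{L/(\delta\lg L)}$. When $\delta=o(n)$ this improves on $n^{3/2}/\delta$ by a factor $(n/\delta)^{1/2-o(1)}$.

The next theorem gives the best constant in the bound $n/\Delta$ and determines the threshold of the cube.

**Theorem 2.** *Every $n$-vertex graph of maximum degree $\Delta\ge1$ has $T(G)\ge(\sqrt2-1)\,n/(\Delta+1)$. Moreover,*
$$T(Q_d)=(\sqrt2-1+o(1))\,\frac{2^d}{d}.$$
*This threshold is sharp. A uniformly random configuration of $\lfloor c2^d/d\rfloor$ pebbles on $Q_d$ is solvable with probability tending to $0$ if $c<\sqrt2-1$, and to $1$ if $c>\sqrt2-1$.*

In particular, for fixed $d\ge3$ the Cartesian power $K_k^d$ has threshold $\Omega(k^{d-1})$, which is $\omega(k^{d/2})$. This answers a question in [3, §5].

**Theorem 3.** *If $\sqrt{n\ln2}\le t(n)\le n\psi(n)$, there are connected $n$-vertex graphs $G_n$ with $T(G_n)=(1+o(1))\,t(n)$.*

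Three ideas are taken from [10]: the variables $\lfloor Z_x/2\rfloor$, the alternative between a long geodesic and a large degree, and the use of many pendant ends. Gathering four pebbles at well-spread centres comes from [6]. Chains of near-cliques are the classical examples of large diameter with given minimum degree.

## 2. Preliminaries

"Whp" means with probability tending to 1. Put $Y_x=\lfloor Z_x/2\rfloor$, and write $Z(A)$ and $Y(A)$ for sums over a set $A$. The variable $Y_x$ is geometric with ratio $q^2$ and mean $\phi=\phi(\lambda)=\lambda^2/(1+2\lambda)$. Hence $\phi\le\lambda^2$ and $\lambda\le3\max(\phi,\sqrt\phi)$. For $s\ge 0$,
$$\mathbb Ee^{-sY_x}=\frac1{1+\phi(1-e^{-s})}\le\frac1{1+\frac\phi2\min(s,1)}.\tag{2}$$

We use three standard facts.

* **(F1)** If $\sum_xZ_x2^{-\operatorname{dist}(v,x)}<1$, then $v$ is unreachable, because no move increases this sum. On a path with endpoint $v$, the converse holds.
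* **(F2)** In a tree rooted at $v$, at least $\sum_x(Z_x-1)2^{-\operatorname{dist}(v,x)}$ pebbles can be gathered on $v$. To do so, move towards $v$ for as long as possible.
* **(F3)** If $B$ lies in the closed neighbourhood $N[c]$, then at least $Y(B)$ pebbles can be gathered on $c$ using only the pebbles on $B$.

**Lemma 4.** *Let $K$ be a positive integer and $q=\lambda/(1+\lambda)$.*

*(i) If $q\le1/(2K)$, the configuration of density $2K\lambda$ stochastically dominates a sum of $K$ independent configurations of density $\lambda$.*

*(ii) If $q>1/(2K)$, the configuration of density $2K^2\lambda$ stochastically dominates $K$ times a configuration of density $\lambda$.*

*Consequently, at density $50\lambda_c(G)$, with probability at least $1/2$ the configuration contains a sum of three solvable configurations.*

*Proof.* (i) We have $(1-q)/(1-qs)=\exp\sum_{j\ge1}q^j(s^j-1)/j$. So $Z_x$ is distributed as $\sum_j jN_j$, with independent Poisson variables $N_j$ of means $q^j/j$. Since $Kq^j\le(Kq)^j$, ratio $Kq$ suffices. Its density is at most $2K\lambda$.

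(ii) If $Z'$ has ratio $q^{1/K}$, then $\lfloor Z'/K\rfloor$ has ratio $q$. The density of $Z'$ is at most $1/(1-q^{1/K})\le K/(1-q)\le2K^2\lambda$.

For the last statement take $K=5$, and note that $\mathbb P(\mathrm{Bin}(5,\frac12)\ge3)=\frac12$. ∎

**Lemma 5.** *If an edge $e$ lies in a triangle of $G$, then $T(G)\le T(G-e)\le50\,T(G)$.*

*Proof.* The first inequality is clear. For the second, by Lemma 4 it suffices to show that a sum of three configurations solvable on $G$ is solvable on $G-e$.

Fix a target. By the No-Cycle Lemma (see [9]), each of the three configurations reaches it by moves that form an acyclic digraph. Perform these moves in topological order. Then each solution uses $e$ in only one direction, and its moves along $e$ can be made consecutively.

If some solution avoids $e$, we are done. Otherwise two solutions use the same direction $x\to y$, say $m_1$ and $m_2$ times, with $m_1\le m_2$. Run both until just before they use $e$. The pebbles on $x$ intended for $e$ now number $2m_1+2m_2\ge4m_1$. Use them to put $m_1$ pebbles on $y$ through the third vertex of the triangle, and then finish the first solution. ∎

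## 3. Proof of Theorem 2

### The lower bound

Define *plans* recursively. A plan at $x$ is either trivial, demanding one pebble on $x$, or consists of a neighbour $y$ of $x$ and an unordered pair of possibly equal plans at $y$. In the second case its demand is the sum of the two demands.

If $x$ is reachable, tracing the history of its final pebble gives a plan whose demand is met. A demand of $k$ pebbles in total is met with probability exactly $q^k$. Call this the *weight* of the plan.

Let $F_h(x)$ be the sum of the weights of the plans at $x$ of depth at most $h$, and let $E_h(x)$ be the sum of their squares. Then $F_0(x)=q$ and
$$F_{h+1}(x)=q+\tfrac12\sum_{y\sim x}\big(F_h(y)^2+E_h(y)\big).$$

Put $\rho=1+\sqrt2$ and $q=1/(\rho(\Delta+1))$, and suppose that $F_h\le\rho q$ everywhere. The nontrivial plans at a vertex have total weight at most $\sqrt2q$, and each has weight at most $q^2$. So $E_h\le q^2(1+\sqrt2q)\le q^2(1+1/\Delta)$, and
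$$F_{h+1}\le q+\tfrac12q^2(\Delta+1)(\rho^2+1)=q+\tfrac q2(\rho+\rho^{-1})=\rho q .$$
By induction, any given vertex is reachable with probability at most $\rho q=1/(\Delta+1)\le\frac12$. Hence $\lambda_c(G)\ge q$, which is the first assertion. It also follows that $Q_d$ is whp unsolvable at ratio $c/d$ when $c<\sqrt2-1$.

### The upper bound for the cube

Let $q=c/d$ with $c>\sqrt2-1$ fixed. Choose $\varepsilon>0$ with $\gamma:=(1-2\varepsilon)c>\sqrt2-1$. Identify the vertices of $Q_m$ with the subsets of $[m]$. Let $p(m)$ be the probability, at this ratio $q$, that two pebbles can be gathered on $\emptyset$ in $Q_m$. It is nondecreasing in $m$.

**Step 1: for $m=\lfloor(1-2\varepsilon)d\rfloor$ we have $d^2p(m)\to\infty$.**

Fix $h$. A *pattern* is a rooted tree of height at most $h$, with at most two unordered children per node, whose edges carry distinct labels from $[m]$. Identify each node with the set of labels on its path from the root. This embeds the pattern in $Q_m$.

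A node with $j$ children demands $2-j$ pebbles. Let $A_\tau$ be the event that the demands of the pattern $\tau$ are met. On $A_\tau$ we can gather two pebbles on $\emptyset$, working up from the leaves. If $\tau$ has $k$ edges, then $\mathbb P(A_\tau)=q^{k+2}$.

Consider unlabelled shapes with ordered children, having $k$ edges and $b$ nodes with two children. Each has $(1+o(1))m^k$ labellings, and each resulting pattern is counted $2^b$ times. So $q^{-2}\sum_\tau\mathbb P(A_\tau)$ tends to $\alpha_h:=\sum_{\text{shapes}}2^{-b}\gamma^k$. Splitting at the root gives
$$\alpha_0=1,\qquad\alpha_{h+1}=1+\gamma\alpha_h+\tfrac12(\gamma\alpha_h)^2\ge\rho\gamma\,\alpha_h,$$
where we used $1+x^2/2\ge\sqrt2x$. Since $\rho\gamma>1$, we have $\alpha_h\to\infty$.

We claim that if $\sigma\ne\tau$ and $\sigma$ has exactly $j$ labels not used by $\tau$, then
$$\mathbb P(A_\sigma\mid A_\tau)\le q^{j+1}.\tag{3}$$

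Suppose $j\ge1$. The nodes of $\sigma$ containing a new label form a forest closed under taking children, with $N\ge j$ nodes. None is a node of $\tau$, and together they demand at least $2N-(N-1)\ge j+1$ pebbles. This gives (3).

Suppose $j=0$. A pattern is determined by its demand: its nodes are the vertices of positive demand together with their pairwise intersections, and ancestry is inclusion. Also, every pattern satisfies $\sum_x\operatorname{demand}(x)2^{-|x|}=2$. So the demand of $\sigma$ exceeds that of $\tau$ at some vertex, and (3) follows.

For given $\tau$ and $j$ there are $O_h(d^j)$ patterns $\sigma$. Hence $\sum_{\sigma\ne\tau}\mathbb P(A_\sigma\mid A_\tau)=O_{h,c}(q)$. Bonferroni's inequality now gives $p(m)\ge(\alpha_h-o(1))q^2$. As $h$ is arbitrary, Step 1 follows.

**Step 2: $p(m')\ge1/16$ for some $m'\le(1-\varepsilon)d$.**

The cube $Q_{k+r}$ contains $r$ disjoint copies of $Q_k$ rooted at neighbours of $\emptyset$. Therefore, for $r\ge2$,
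$$p(k+r)\ge\mathbb P\big(\mathrm{Bin}(r,p(k))\ge2\big)\ge\tfrac1{16}\min(1,rp(k))^2.\tag{4}$$
Here we used $\binom r2p^2(1-p)^{r-2}\ge(rp)^2/(4e)$ for $p\le1/r$.

Let $I=\lceil\lg\lg d\rceil+2$ and $r_i=\lfloor\varepsilon d2^{-i}\rfloor$. For large $d$ and $1\le i\le I$ we have $r_i\ge\varepsilon d2^{-i-1}\ge2$. Put
$$p_i=p(m+r_1+\dots+r_i),\qquad z_i=2^{-10}\varepsilon^24^{-i}d^2p_i .$$
If $p_I<1/16$, then (4) gives $p_i\ge(r_ip_{i-1})^2/16$, and hence $z_i\ge z_{i-1}^2$, for every $i\le I$. Step 1 gives $z_0\ge2$. So $z_I\ge2^{2^I}\ge d^4$, contradicting $z_I\le d^2$.

**Step 3: all targets.**

Choose disjoint sets $J,J'$, each of $r=\lfloor\varepsilon d/2\rfloor$ coordinates outside $[m']$. The vertices $\{i,j\}$ with $i\in J$ and $j\in J'$ are the roots of disjoint copies of $Q_{m'}$. If, for some $i$, two of these roots each gather two pebbles, then $\{i\}$ receives two pebbles and $\emptyset$ is reachable. So $\emptyset$ is unreachable with probability at most
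$$\mathbb P\big(\mathrm{Bin}(r,\tfrac1{16})\le1\big)^r=e^{-\Omega(d^2)}.$$
By symmetry and a union bound over the $2^d$ targets, $Q_d$ is whp solvable.

Finally, the total number of pebbles is whp $(1+o(1))c2^d/d$, and conditional on that total the configuration is uniform. In the uniform model the probability of solvability is nondecreasing in the total [10, §2]. Slightly perturbing $c$ therefore transfers both conclusions to the uniform model. ∎

## 4. Proof of Theorem 1(a)

Connected $r$-regular circulants on $n$ vertices, containing a Hamilton cycle, exist whenever $2\le r<n$ and $nr$ is even. So in both parts of Theorem 1 we may assume that $n$ exceeds any absolute constant, by enlarging $C$.

The lower bound follows from (1) and Theorem 2. Let $G$ be connected with minimum degree at least $\delta$. We show that $\lambda_c(G)=O(\Lambda)$.

### The sparse case

Here $L\to\infty$ with $n$. Put
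$$\theta=2^a=\sqrt{LD},\qquad R=\sqrt{a^2+6L/D},\qquad\beta=R-a=\lg\Lambda.$$
Directly from the definitions,
$$\theta\le DR,\qquad\beta\le\sqrt{6L/D},\qquad\tfrac12\lg L\le R=O(\sqrt L),\qquad L-1\le\lg n\le L+R.\tag{5}$$

For $u=\beta+\kappa\ge0$ define
$$k=\lfloor(u+a)/3\rfloor,\qquad f_j=\min(u,\ u+a-3j)\quad(0\le j\le k).$$
The function $y\mapsto\min(u,u+a-y)$ is nonincreasing on $[0,u+a]$, with integral $((u+a)^2-a^2)/2$. Comparing the sum with the integral gives
$$0\le D\sum_{j=0}^kf_j-\Big(L+\frac{D\kappa(2R+\kappa)}6\Big)\le Du.\tag{6}$$

Take $\kappa=20$ and choose $\lambda$ so that $\phi=2^u$. Then $\lambda=O(\Lambda)$ and $k+1\le R$. It suffices to show that any given vertex $v$ is unreachable with probability $o(1/n)$.

Suppose first that there is a geodesic $v=x_0,x_1,\dots,x_{3k+2}$. The closed neighbourhoods $N[x_{3j+1}]$, $0\le j\le k$, are disjoint. Each contains a set $B_j$ of size $D$. (For $\delta=1$, note that $x_{3j+1}$ has two neighbours on the geodesic.) If $v$ is unreachable, then $\sum_j8^{-j}Y(B_j)<2$ by (F3) and (F1). By the exponential Markov inequality and (2), (5), (6), this has probability at most
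$$e^{2\theta}\prod_{j=0}^k\Big(1+\frac\phi2\min(1,\theta8^{-j})\Big)^{-D}\le2^{\,3\theta+D(k+1)-D\sum f_j}\le2^{-L-2DR}=o(1/n).$$

Otherwise every vertex is within distance $3k+1=O(\sqrt L)$ of $v$. Let $w$ be a vertex of maximum degree $m$. Then $(m+1)^{3k+1}\ge n$, so $m\ge2^{\Omega(\sqrt L)}$. Since $\phi\ge1$, each neighbour $x$ of $w$ has $Y_x\ge\phi$ with probability at least $(1+1/\phi)^{-\phi-1}\ge1/4$.

By Chernoff's bound, at least $m/8\ge2\theta$ neighbours have this property, except with probability $e^{-m/32}=o(1/n)$. We can then gather $2\theta\phi\ge2^{3k+1}$ pebbles on $w$, which suffices to reach $v$.

### The dense case

Here $\Lambda<1$, and $D=\delta+1$ tends to infinity with $n$. Put $h=\lfloor\delta/2\rfloor\ge D/4$ and $k=\lfloor\frac13\lg L\rfloor$. Note that $k\le2^{L-2}=n/D$.

Fix $v$. We construct disjoint sets $B_0,\dots,B_k$ of size $h$, and vertices $c_j$ with $B_j\subseteq N(c_j)$ and $\operatorname{dist}(v,c_j)\le3j$. Start with $c_0=v$.

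For $j\ge1$, let $U=B_0\cup\dots\cup B_{j-1}$. It lies in the ball of radius $3j-2$ about $v$. This ball is either the whole graph or contains $j$ disjoint closed neighbourhoods along a geodesic. In both cases it has at least $jD\ge2|U|$ vertices, so it contains a set $W$ of size $|U|$ disjoint from $U$.

If some vertex of $W$ has at least $h$ neighbours outside $U$, take it as $c_j$. Otherwise every vertex of $W$ has at least $h$ neighbours in $U$. Then some vertex of $U$ has at least $h$ neighbours in $W$, and we take it as $c_j$. In either case choose $B_j\subseteq N(c_j)\setminus U$.

If $Y(B_j)\ge4\cdot8^j$ for some $j$, then four pebbles can be gathered on $v$. Choose $\lambda$ so that $\phi=K\Lambda^2$. We have $(k+1)h\Lambda^2\ge L/12$, and $1+K\Lambda^2/2\ge(1+K/2)^{\Lambda^2}$ by Bernoulli's inequality. So by (2), the probability that four pebbles cannot be gathered on $v$ is at most
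$$\prod_{j=0}^ke^{4\cdot8^j}(1+\phi/2)^{-h}\le e^{5L}(1+K/2)^{-L/12}\le2^{-L},$$
for a suitable absolute constant $K$.

A maximal set of vertices at pairwise distance at least 3 has at most $n/D=2^L/4$ members, and every vertex is within distance 2 of one of them. So $G$ is solvable with probability at least $3/4$, at a density $\lambda\le3K\Lambda$. ∎

## 5. Regular graphs with the smallest threshold

**Proposition 6.** *If $3\le d<n$ and $nd$ is even, some connected $d$-regular graph on $n$ vertices has $T=O(\max(\sqrt n,n/d))$.*

*Proof.* Let $d_0$ be a large absolute constant. We may assume that $n$ is large in terms of $d_0$.

**Case 1: $d\ge n/10$.** Any connected $d$-regular graph works, by Theorem 1(a).

**Case 2: $d<d_0$.** A random $d$-regular graph is whp connected [2]. Whp each of its balls of radius $r=\lfloor\frac15\log_{d-1}n\rfloor$ contains at most one cycle [7, Lemma 2.1]. Take a graph with both properties.

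In such a ball, at most one edge lies outside a breadth-first tree, and it meets at most two of the $d\ge3$ branches. So every vertex has a neighbour that is the root of a complete binary tree of height $h=r-1$.

Take density 8. By Chernoff's bound, every level $j\ge h/2$ of this tree holds at least $4\cdot2^j$ pebbles, except with probability $\exp(-n^{\Omega(1)})$. Then (F2) gathers at least $2h-(h+1)\ge2$ pebbles on its root. A union bound gives $T\le8n=O(n/d)$.

**Case 3: $d_0\le d<n/10$.** Put $b=\lfloor\min(d,\sqrt n)/10\rfloor$, which is large.

First we find a rooted graph $H$ with $b^2$ vertices and maximum degree at most $2b$, whose root is reachable with probability at least $1/20$ at ratio $3/b$. Choose $H$ from $G(b^2,1/b)$, independently of the pebbles. With probability at least $1/2$, there are $2b$ occupied non-root vertices, including a vertex $x$ with at least two pebbles. Together with the root they induce a copy of $G(2b+1,1/b)$.

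By the Erdős–Rényi giant component theorem [2], whp one component contains more than half of these vertices. By symmetry it contains both $x$ and the root with probability at least $1/5$. In that event a pebble can be relayed from $x$ to the root through occupied vertices. The maximum degree of $H$ exceeds $2b$ with probability $o(1)$, so a suitable $H$ exists by averaging.

Let $h$ be maximal with $8^h\le n/(2b^2)$. On $n$ vertices, let $F$ be the union of:

* $8^h$ disjoint copies of $H$;
* a complete 8-ary tree of height $h$ and root $o$, whose leaves are the roots of the copies and whose other vertices lie outside the copies;
* a spanning tree rooted at $o$, with at most $b$ children per vertex and height at most $\lceil\log_bn\rceil$.

Then $F$ is connected, with maximum degree at most $3b+10\le d/2$. Since
$$2^{\lceil\log_bn\rceil}\le8(n/b^2)^{1/2}\le32\cdot4^h,$$
a configuration is solvable if it can gather $32\cdot4^h$ pebbles on $o$.

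Take a sum of $K$ independent configurations of ratio $3/b$. The number of pebbles that can be brought to the roots of the copies dominates $\mathrm{Bin}(K8^h,1/20)$. For a large absolute constant $K$, this is at least $34\cdot8^h$ with probability at least $1/2$. Then (F2) gathers at least $34\cdot4^h-\sum_{j=0}^h4^j\ge32\cdot4^h$ pebbles on $o$. By Lemma 4(i), $T(F)=O(n/b)$.

It remains to extend $F$ to a $d$-regular graph. Let $G$ be a $d$-regular graph on the same vertices containing as many edges of $F$ as possible. Suppose $xy\in F\setminus G$, and choose edges $xx',yy'\in G\setminus F$. There are at least $nd/4>2d(d+1)$ edges in $G\setminus F$, so one of them, $wz$, avoids $N_G[x']\cup N_G[y']$. Replacing $xx',yy',wz$ by $xy,x'w,y'z$ contradicts the choice of $G$. So $F\subseteq G$, and $T(G)\le T(F)$. ∎

## 6. Graphs with the largest threshold

In this section $n\Delta$ is even and $L$ exceeds a large absolute constant. Asymptotic statements refer to $L\to\infty$ and are uniform in $\delta$. Put
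$$d=\max(\delta,3),\qquad\ell=\lceil2L\rceil,\qquad g=\Big\lfloor\frac n{2(d+1)\ell}\Big\rfloor=\Omega(2^L/L).$$
Let $n'=n$ if $nd$ is even. Otherwise let $n'=n-1$, and note that then $d<\Delta$.

To make a *chain*, take disjoint cliques $B_0,\dots,B_{\ell-1}$ of size $d+1$, with distinct vertices $v_j,w_j,w_j'\in B_j$. Delete $w_0w_0'$. For each $j\ge1$, replace $v_jw_j$ and $v_jw_j'$ by $v_jw_{j-1}$ and $v_jw_{j-1}'$. The chain is connected. All its degrees are $d$, except that $w_{\ell-1}$ and $w'_{\ell-1}$ have degree $d-1$. Call $v_0$ its *tip*.

The *core* is a Hamiltonian $d$-regular graph on $n'-g\ell(d+1)$ vertices. Choose $g$ disjoint edges in it. Replace each chosen edge $xy$ by a new chain and the edges $xw_{\ell-1}$ and $yw'_{\ell-1}$. This gives a connected $d$-regular graph $G^1$ on $n'$ vertices.

We obtain $G^*\in\mathcal G$ from $G^1$ by two adjustments.

1. If $n'<n$, add a vertex joined to $d$ core vertices.
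2. If $\delta\le2$, so that $d=3$, let $z_j$ be the fourth vertex of $B_j$. In every chain delete $z_jw_j'$ and $w_jv_{j+1}$ for $1\le j\le\ell-2$. This leaves an induced path $v_1z_1w_1w_1'v_2\cdots v_{\ell-1}$. Each of these edges lies in a triangle when it is deleted.

Each chain of $G^*$ contains disjoint sets $C_0,\dots,C_{\ell-1}$ of size $D$ such that
$$\operatorname{dist}(v_0,x)\ge3j-2\ \text{ for }x\in C_j,\qquad\operatorname{dist}(v_0,x)\ge3\ell-2\ \text{ for }x\notin\textstyle\bigcup_jC_j.\tag{7}$$
If $\delta\ge3$, take $C_j=B_j$. If $\delta\le2$, list $B_0$ starting with $v_0$, continue along the induced path, and take consecutive triples.

**Proposition 7.** $\lambda_c(G^*)\ge2^{-61}\Lambda$.

*Proof.* **Case 1: $\Lambda\ge2^{60}$.** We are in the sparse case. Use (5) and (6) with $\kappa=-60$, and take $\lambda=2^u\ge1$. Here $R\ge60$ and $k+1\le R<\ell$.

For a fixed chain, let $E$ be the event that $Z_x\le8^j/(32\theta)$ for all $j\le k$ and $x\in C_j$. For $y\ge0$ we have
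$$\mathbb P(Z_x\le y)=1-q^{\lfloor y\rfloor+1}\ge\tfrac14\min\big(1,\ \max(1,y)/\lambda\big).$$
So the condition at $x\in C_j$ holds with probability at least $2^{-f_j-7}$. By (6), $D\sum f_j\le L-9DR$. Hence $\mathbb P(E)\ge2^{-L+2DR}$.

On $E$, the sets $C_j$ with $3j<a$ hold no pebbles, and there are at most $u/3+1$ other indices $j\le k$. So (5) gives
$$\sum_{j\le k}8^{-j}Z(C_j)\le\frac{(u/3+1)D}{32\theta}\le\frac1{16}.$$
The sum over $j>k$ is independent of $E$, and its mean is at most $\frac87D/\theta\le\frac87(\lg L)^{-1/2}$. It is therefore at most $1/16$ with probability at least $1/2$.

By (7), the sets $C_j$ thus contribute at most $1/2$ to the sum in (F1) for the tip, with probability at least $2^{-L+DR}\ge2^{-L}L^{3/2}$. These events are independent for the $g=\Omega(2^L/L)$ chains, so whp one of them occurs.

For every tip, the remaining vertices contribute at most $2^{2-3\ell}\sum_xZ_x$. This quantity has mean at most $2^{2-6L}\,2^{L+2R}=o(1)$. So whp some tip is unreachable, and $\lambda_c\ge2^{-60}\Lambda$.

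**Case 2: $\Lambda<2^{60}$.** Since $L$ is large, $\delta\ge3$. Take $\lambda=\frac12\min(1,\Lambda)$, so that $D\lambda^2\le L/(4\lg L)$. For a fixed chain, consider
$$\sum_{j=0}^{\ell-1}2^{-j}\big(Z_{v_j}+Y(B_j\setminus\{v_j\})\big)+2^{1-\ell}\sum_{x\text{ outside the chain}}Y_x.\tag{8}$$

No move increases (8). A move from $B_j\setminus\{v_j\}$ loses $2^{-j}$ and gains at most $2^{-j}$. A move from $v_j$ loses $2^{1-j}$ and gains at most $2^{1-j}$. A move from outside the chain loses $2^{1-\ell}$ and gains at most $2^{1-\ell}$. So the tip is unreachable if (8) is less than 1.

Let $r=\lceil\lg L\rceil+4$. The terms with $j<r$ all vanish with probability at least
$$\big((1+\lambda)(1+\phi)^D\big)^{-r}\ge e^{-r(\lambda+D\lambda^2)}\ge2^{-L/2}.$$
The terms with $j\ge r$ have total mean at most $2^{1-r}(\lambda+D\lambda^2)\le1/4$. So the first sum in (8) is less than $1/2$ with probability at least $2^{-L/2-1}$. By independence, whp this happens in some chain.

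For every chain, the last term of (8) is at most $2^{1-\ell}\sum_xY_x$. This has mean at most $2^{1-2L}nL/D=o(1)$. So whp some tip is unreachable, and $\lambda_c\ge\frac12\min(1,\Lambda)\ge2^{-61}\Lambda$. ∎

## 7. Proof of Theorem 1(b)

A *flip* takes a path $wxyz$ in which $wy$ and $xz$ are non-edges, and replaces $wx,yz$ by $wy,xz$. We use the following theorem of Mahlmann and Schindelhauer [8]; see also [5, §1].

> For $d\ge3$, any two connected $d$-regular graphs on the same vertex set are joined by a sequence of flips.

Flips preserve degrees and connectivity. If we add the two new edges first, then each old edge lies in a triangle when it is deleted. So by Lemma 5, a flip multiplies $T$ by at most $2500$.

Let $d=\max(\delta,3)$ and $t_0=\max(\sqrt n,n/d)$. For each $r\in\{\Delta,\Delta-2,\dots\}$ with $r\ge d$, Proposition 6 and Theorem 1(a) give an $r$-regular member of $\mathcal G$ with $T=\Theta(\max(\sqrt n,n/r))$. These graphs realise every $t\in[t_-,t_0]$ up to an absolute factor.

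If $L$ is at most the constant required in Section 6, then $t_+=O(\sqrt n)$ and we are done. Otherwise, let $G^0$ be the $d$-regular graph of Proposition 6 on the $n'$ vertices of $G^1$, and join $G^0$ to $G^1$ by flips.

If $n'<n$, add the extra vertex of $G^*$, with the same neighbours, to every graph in this sequence. Consecutive graphs still differ by a flip. The first graph still has threshold $O(t_0)$ by Lemma 4, because a sum of two configurations solvable on $G^0$ can reach the extra vertex. If $\delta\le2$, continue the sequence by making the deletions of adjustment 2 one at a time.

We now have a sequence in $\mathcal G$ that starts with threshold $O(t_0)$ and ends at $G^*$. Each step multiplies the threshold by at most $2500$, and $T(G^*)\ge2^{-61}t_+$ by Proposition 7. For $t\in[t_0,t_+]$, the first graph in the sequence with $T\ge2^{-61}t$ therefore has $T=\Theta(t)$. ∎

## 8. Proof of Theorem 3

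By passing to subsequences, it suffices to treat three cases.

**Case 1: $t/\sqrt n\to c<\infty$.** Let $X$ be Poisson with mean $c^2\ge\ln2$. Choose $\ell\ge0$ with $\mathbb P(X\ge2^{\ell+1})<\frac12\le\mathbb P(X\ge2^\ell)$. By continuity there is $\gamma\in(0,\infty]$ with
$$\mathbb P(X\ge2^\ell,\ X+M\ge2^{\ell+1})=\tfrac12,$$
where $M$ is an independent Poisson variable of mean $\gamma c$. We read $M=\infty$ if $\gamma=\infty$.

Take a path $w_0\cdots w_\ell$ and a clique $K$ on the other vertices. Join $w_0$ to a set $A\subset K$ of size $\lceil\gamma\sqrt n\rceil$, or of size $\lceil n^{2/3}\rceil$ if $\gamma=\infty$.

At density $y/\sqrt n$, whp the path is empty, no vertex has more than two pebbles, and no vertex of $A$ has more than one. The variables $X'=Y(K\setminus A)$ and $M'=Z(A)$ converge to independent Poisson variables of means $y^2$ and $\gamma y$. We claim that such a configuration is solvable exactly when
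$$X'\ge2^\ell\quad\text{and}\quad X'+M'\ge2^{\ell+1}.$$

For sufficiency, move $X'$ pebbles into $A$, pairing them first with the pebbles already there and then with each other. This puts $\min(X',\lfloor(X'+M')/2\rfloor)$ pebbles on $w_0$. The clique vertices are reachable because $X'\ge1$.

For necessity, put $W=\sum_i2^iZ_{w_i}$. No move increases $W+Y(K)$ or $2W+Z(A)+Y(K\setminus A)$, and a pebble on $w_\ell$ makes $W\ge2^\ell$.

The limiting probability of solvability is strictly increasing in $y$ and equals $1/2$ at $y=c$. So $T\sim c\sqrt n$.

**Case 2: $t/\sqrt n\to\infty$ and $t=O(n)$.** Put $\lambda_0=t/n$, so that $n\phi(\lambda_0)=\Theta(t^2/n)\to\infty$. Write $2^\ell=\eta n\phi(\lambda_0)$ with $\ell$ an integer and $\eta\in(\frac12,1]$.

Take an edge $ww'$, and attach $\lfloor\sqrt n\rfloor$ paths of $\ell$ edges at $w$. Make the remaining $(1-o(1))n$ vertices leaves. Attach a set $A$ of $(2\eta-1+o(1))n$ of them to $w$, and the set $B$ of the others to $w'$.

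Put $S=Y(A)+Y(B)/2$ and fix $0<\varepsilon<1$. At the densities $\lambda=(1\pm\varepsilon)\lambda_0$, Chebyshev's inequality gives $S=(1+o(1))\eta n\phi(\lambda)$ whp. Note also that $\phi(\lambda)/\lambda$ is increasing.

At density $(1+\varepsilon)\lambda_0$, whp $S\ge2^\ell$. Then $2^\ell$ pebbles can be gathered on $w$, and the configuration is solvable.

At density $(1-\varepsilon)\lambda_0$, whp $S\le(1-\varepsilon/2)2^\ell$. For the far end $v$ of one of the paths, no move increases
$$2^{-\ell}S+\sum_{x\notin A\cup B}Z_x2^{-\operatorname{dist}(v,x)}.$$
The path of $v$, excluding $w$, contributes less than $\varepsilon/4$ with probability bounded away from zero. To see this, require a large constant number of the vertices nearest $v$ to be empty, and apply Markov's inequality to the rest. By independence, whp this happens for some path.

For every $v$, the other terms of the sum total at most $2^{-\ell}\sum_{x\notin A\cup B}Z_x2^{-\operatorname{dist}(w,x)}$. This has mean $O(2^{-\ell}\lambda_0\sqrt n)=O(\sqrt n/t)=o(1)$. So whp some end is unreachable. As $\varepsilon$ is arbitrary, $T\sim t$.

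**Case 3: $t/n\to\infty$.** Here Moews's construction suffices. He shows [10, §8] that if $g\to\infty$ and $g\le n/(4\lg n)$, then the $n$-vertex graph made of a clique and $g$ paths attached at one vertex, each path having $\lceil\lg n+\sqrt{2\lg g}\rceil$ vertices, has $T\sim n\psi(g)$. Since $\psi(g+1)\sim\psi(g)$ and $\psi(\lfloor n/(4\lg n)\rfloor)\sim\psi(n)$, we can choose such a $g$ with $n\psi(g)\sim t$. ∎
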